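\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bh}{\mathbf{h}}
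\newcommand{\bm}{\mathbf{m}}

\title{From Tamari Intervals to Tree Grammars: a Soittola Theorem for Algebraic Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tamari intervals and planar maps are usually counted first by solving a catalytic equation, which gives an algebraic series, and later by a bijection between marked objects and trees. We study when the second step is possible. Consider an algebraic series with nonnegative integer coefficients that has a unique dominant singularity and diverges there. We prove that it is generated by a finite tree grammar (it is $\NN$-algebraic) if and only if its ramification index at that singularity is a power of two. This extends Soittola's theorem from rational to algebraic series, and is a converse to a theorem of Banderier and Drmota. In particular, every algebraic family with the usual singularity of planar maps is counted by trees after two markings. One marking is not always enough. We find an obstruction in the real points of the underlying curve, and apply it to one case of the decomposition of greedy Tamari intervals by Biane and Fang, and to a positive catalytic equation of order two.
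\end{abstract}

\maketitle

\section{Introduction}

Chapoton \cite{Cha06} counted the intervals of the Tamari lattice by solving a functional equation with one catalytic variable. His formula was later explained by bijections with triangulations \cite{BB09} and with blossoming trees \cite{PS06,FFN}. Equations of the same kind count the intervals of the $m$-Tamari lattices \cite{BMFPR} and of the greedy $m$-Tamari posets \cite{BMC}. Recently, Biane and Fang \cite{BF} showed that greedy Tamari intervals have the same recursive decomposition as bipartite planar maps, which are themselves encoded by trees \cite{BMS}. Burcroff, Lee and Mou \cite{BLM} encoded $m$-Tamari intervals by trees satisfying an inequality at every node, which again leads to a catalytic equation.

The first half of this pattern is well understood, since Bousquet-M\'elou and Jehanne \cite{BMJ} proved that such equations have algebraic solutions. The second half is not. The combinatorial explanation that one hopes for is a family of trees defined by finitely many local rules, that is, by a positive system of polynomial equations. Series obtained in this way are called \emph{$\NN$-algebraic}. The exponent $n^{-5/2}$, typical of maps and of positive catalytic equations \cite{DNY}, never occurs for them, so the bijections concern objects with an additional mark. Recognizing $\NN$-algebraic series is a long-standing problem, discussed in \cite{BM06,BD}. It is solved for rational series by the theorem of Soittola \cite{Soi}. For algebraic series, Banderier and Drmota \cite{BD} found a necessary condition: the exponents at the dominant singularity are dyadic. In the positive direction, Duchi and Schaeffer \cite{DS} gave a general bijection showing that one mark suffices for positive catalytic equations of order one. We know of no earlier general sufficient condition for irrational algebraic series.

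Our main result (Theorem~\ref{thm:main}) is such a condition, and it is also necessary. \emph{An algebraic series with nonnegative integer coefficients, which has a unique dominant singularity and diverges there, is $\NN$-algebraic if and only if its ramification index at this singularity is a power of two.} No assumption is made on the other singularities, on the genus of the curve, or on the origin of the series. Since a suitable derivative always diverges, this decides which algebraic families with a unique dominant singularity are counted by trees after some number of markings (Corollary~\ref{cor:marks}). For the usual singularity of maps and Tamari intervals, two marks suffice. The construction also shows that every algebraic number in $(0,1)$ is the radius of convergence of an $\NN$-algebraic series (Corollary~\ref{cor:radii}), which answers a question raised in \cite{BD}.

The divergence assumption cannot be dropped. We prove a new necessary condition, which concerns the real continuation of the series through its branch point (Theorem~\ref{thm:arc}). It shows that two marks are really needed for the intervals of type~2 in the decomposition of Biane and Fang. It also shows that the theorem of Duchi and Schaeffer fails for equations of order two.

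Two limits should be stated. Our grammars are large and depend on choices, so they prove that an encoding by trees exists without providing a natural one. Moreover, we do not characterize the $\NN$-algebraic series that converge at their radius, for which we only offer a conjecture.

In Section~\ref{sec:defn} we recall greedy Tamari intervals, tree grammars, and the known results that we use. Section~\ref{sec:constr} constructs the grammars, first for poles and then for branch points. Section~\ref{sec:conv} gives the obstruction, the two examples and the conjecture.

\section{Greedy Tamari intervals and tree grammars}\label{sec:defn}

\subsection{Greedy Tamari intervals and their decomposition}\label{sec:greedy}

The \emph{greedy Tamari order} \cite{Der} on Dyck paths of size $n$ is generated by the following move: exchange the down step of a valley with the longest Dyck factor that follows it. By \cite{BMC}, it has $\frac{3\cdot 2^{n-1}}{(n+1)(n+2)}\binom{2n}{n}$ intervals for $n\ge1$. Equivalently, the generating function of intervals, including the empty one, is
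\begin{equation}\label{eq:C}
C=1+B-B^2,\qquad\text{where}\quad B=t(1+2B)^2 .
\end{equation}
Differentiating gives $C'=(1+2B)^3$. So intervals with a marked up step are counted by triples of trees, which is the situation we want to understand in general.

Let $k$ be the length of the first ascent of the upper path of a nonempty interval. The interval is of \emph{type 2} if the $k$-th up step of its lower path follows a down step. Biane and Fang \cite{BF} prove that intervals of type 2 and size $n$ are in bijection with pairs of intervals of total size $n-1$, the second being nonempty. Their generating function is therefore
\begin{equation}\label{eq:D}
D=t\,C\,(C-1).
\end{equation}

\subsection{Tree grammars}

We write $\NN=\{0,1,2,\dots\}$ and $f=\sum f_nz^n$. We denote by $f^{[N]}=\sum_{n\le N}f_nz^n$ a \emph{truncation} of $f$, and by $\sigma f=(f-f_0)/z$ its \emph{shift}. ``Algebraic'' means algebraic over $\QQ(z)$.

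\begin{defn}
A system $\by=\bP(z,\by)$ in unknowns $y_1,\dots,y_\ell$ is \emph{proper} if all $P_i$ and all $\partial P_i/\partial y_j$ vanish at $z=0$, $\by=0$. It then has a unique solution in power series without constant term. A \emph{tree grammar} is a proper system with $P_i\in\NN[z,\by]$. A series $f$ is \emph{$\NN$-algebraic} if $f_0\in\NN$ and $f-f_0$ is a component of the solution of a tree grammar. We denote by $\cN$ the set of these series.
\end{defn}

The $i$-th component counts plane trees with a root of type $i$. A monomial $cz^ay_{j_1}\cdots y_{j_d}$ of $P_i$ provides $c$ kinds of nodes of type $i$ and size $a$, with children of types $j_1,\dots,j_d$. The following closure properties are standard \cite{SS}.

\begin{lemma}\label{lem:closure}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $\cN$ contains $\NN[z]$ and is closed under sums and products. It contains the solution of every proper polynomial system with coefficients in $\cN$. In particular it contains $1/(1-q)$ for $q\in\cN$ with $q_0=0$.
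\item If $f,g\in\cN$ and $g_0=0$, then $f\circ g\in\cN$. If $\phi\in\cN$ and $\phi=O(z^2)$, then the solution of $T=z+\phi(T)$ is in $\cN$.
\item The set $\cN$ is closed under $\sigma$. Consequently, a series of $\NN[[z]]$ that belongs to $\cN+\ZZ[z]$ belongs to $\cN$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) and (ii), substitute the systems into one another. Any term that violates properness is removed by replacing its unknown with the right-hand side of the corresponding equation. For (iii), set $y_i=z(c_i+\tilde y_i)$, where $c_i$ is the coefficient of $z$ in $P_i$, and divide the equations by $z$. This gives a tree grammar for the $\tilde y_i$. The last claim follows from $f=f^{[n-1]}+z^n\sigma^nf$.
\end{proof}

\subsection{Singularities}

Let $f\in\NN[[z]]$ be algebraic and not a polynomial. Its radius of convergence $\rho\le1$ is an algebraic number and a singularity of $f$. We say that $f$ has a \emph{unique dominant singularity} if it has no other singularity of modulus $\rho$. The \emph{ramification index} of $f$ is the least $e\ge1$ such that $f$ is a Laurent series in $(\rho-z)^{1/e}$ near $\rho$. We say that $f$ \emph{diverges} if $f(z)\to\infty$ as $z\to\rho^-$.

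\begin{theorem}[Soittola \cite{Soi}]\label{thm:soittola}
A rational series in $\NN[[z]]$ with a unique dominant singularity is $\NN$-rational, and in particular belongs to $\cN$.
\end{theorem}

\begin{theorem}[Banderier and Drmota \cite{BD}]\label{thm:BD}
The ramification index of an $\NN$-algebraic series is a power of two.
\end{theorem}

We also use the transfer theorem \cite[Theorem~VII.8]{FS}. If an algebraic series has a unique dominant singularity $\rho$ and behaves there like $c(\rho-z)^{-\gamma}$ with $c,\gamma>0$, then its coefficients are asymptotic to $c'n^{\gamma-1}\rho^{-n}$ with $c'>0$.

\section{Construction of tree grammars}\label{sec:constr}

We first treat a simple pole at certain special points, where a rational series can absorb all negative terms. An interpolation argument then gives arbitrary poles. Finally, a change of variable halves the ramification index.

\subsection{Properties of integer series on a disc}

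Fix $0<\lambda<1$ and let $\DD_\lambda$ be the closed disc $|z|\le\lambda$. Let $\cH$ be the ring of series in $\ZZ[[z]]$ with radius of convergence larger than $\lambda$, and let $\cA$ be its subring of algebraic series. The norm $\|g\|=\sum|g_n|\lambda^n$ is submultiplicative, and every $g\in\cH$ is the limit of its truncations. If $\|g\|<1$, then $g_0=0$. If $g,b\in\cH$, $b_0=1$, and $g/b$ is holomorphic on $\DD_\lambda$, then $g/b\in\cH$.

These rings were studied by Harbater \cite{Har}, and the rounding arguments of the next lemma go back to his work.

\begin{lemma}\label{lem:round}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $c,d\in\RR[[z]]$ with $d_0=1$, there is a series $\xi$ with coefficients in $[0,1)$ such that $c+d\xi\in\ZZ[[z]]$.
\item For $0<\tau<\lambda$, there is $b^*\in\cH$ with $b^*(0)=1$ whose only zero in $\DD_\lambda$ is a simple zero at $\tau$.
\item If finitely many elements of $\cH$ have no common zero in $\DD_\lambda$, and the gcd of their constant terms is $1$, then they generate the unit ideal of $\cH$.
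\end{enumerate}
\end{lemma}
\begin{proof}
For (i), choose the coefficients of $\xi$ one after the other. For (ii), take $b^*=(1-z/\tau)\exp(\sum_{n\ge1}\xi_nz^n)$ and choose $\xi_n\in[0,1)$ successively so that each coefficient is an integer. In both cases $\xi$ converges for $|z|<1$.

For (iii), call the elements $g^{(1)},\dots,g^{(k)}$, and let $d$ be an integer linear combination of them with $d(0)=1$. They have no common zero in a slightly larger disc. So $\sum c^{(i)}g^{(i)}=1$ for some holomorphic functions $c^{(i)}$ on that disc \cite[Theorem~15.15]{Rud}, which we may take with real coefficients. By (i), choose $\xi^{(i)}$ such that $\tilde c^{(i)}=c^{(i)}+d\xi^{(i)}\in\cH$. With $\tilde c=-\sum\xi^{(i)}g^{(i)}$ we have $\tilde cd+\sum\tilde c^{(i)}g^{(i)}=1$. Since $d(0)=1$, this identity shows that $\tilde c$ has integer coefficients too.
\end{proof}

The next proposition replaces a transcendental series by an algebraic one while keeping exact conditions at a point.

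\begin{prop}\label{prop:interp}
Let $\tau\in(0,\lambda)$ be algebraic and let $j\in\{1,2\}$. Let $g^*\in\cH$ be such that its derivatives of order $0,\dots,j-1$ at $\tau$ lie in $\QQ(\tau)$. Then there are series $g\in\cA$ with $\|g-g^*\|$ arbitrarily small that have the same derivatives of order $0,\dots,j-1$ at $\tau$.
\end{prop}
\begin{proof}
We first find $b\in\cA$ with the properties of $b^*$ in Lemma~\ref{lem:round}(ii). Let $\mu\in\ZZ[z]$ be a minimal polynomial of $\tau$, and let $c=\mu/b^*\in\cH$. Since $c(\tau)\ne0$, Lemma~\ref{lem:round}(iii) gives $\alpha,\beta\in\cH$ with $\alpha b^*-\beta c=1$. Put $\gamma=\alpha b^*+\beta c$. The polynomial $E(y)=\alpha y^2-\gamma y+\beta\mu$ satisfies $E(b^*)=0$ and $E'(b^*)=1$. Let
\[
E_N(y)=\alpha^{[N]}y^2-\gamma^{[N]}y+\beta^{[N]}\mu\in\ZZ[z,y].
\]
Choose $\lambda'\in(\lambda,1)$ smaller than the radii of all these series, and work in the complete ring of integer series with $\sum|h_n|\lambda'^n<\infty$. For any small ball around $0$, and $N$ large enough, the map $h\mapsto h-E_N(b^*+h)$ is a contraction of that ball. Hence $E_N$ has a root $b\in\cA$ that tends to $b^*$ as $N\to\infty$. In particular $b(0)=1$. Evaluating at $\tau$ gives
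\[
b(\tau)\cdot\bigl(\alpha^{[N]}b-\gamma^{[N]}\bigr)(\tau)=0 .
\]
The second factor tends to $-\gamma(\tau)=1$, so $b(\tau)=0$ for large $N$. By Rouch\'e's theorem this zero is simple and is the only one in $\DD_\lambda$.

Next, the ring $\mathbb K=\{g(\tau):g\in\cA\}$ is a field. Indeed, if $g\in\cA$ and $g(\tau)\ne0$, then $\alpha g+\beta b=1$ for some new $\alpha,\beta\in\cH$. For large $N$, the series $w=\alpha^{[N]}g+\beta^{[N]}b$ satisfies $\|w-1\|<1$, so it is invertible in $\cA$. Then $\alpha^{[N]}/w$ takes the value $1/g(\tau)$ at $\tau$. Thus $\mathbb K\supseteq\QQ(\tau)$.

Choose $g^{(0)}\in\cA$ with $g^{(0)}(\tau)=g^*(\tau)$, and write $g^*=g^{(0)}+bh$ with $h\in\cH$. If $j=1$, take $g=g^{(0)}+bh^{[N]}$. If $j=2$, then $h(\tau)\in\mathbb K$, because $\cA$ is closed under differentiation. So we can write $g^*=g^{(0)}+bg^{(1)}+b^2\tilde h$ with $g^{(1)}\in\cA$ and $\tilde h\in\cH$, and truncate $\tilde h$.
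\end{proof}

We now show that every element of $\cA$ satisfies a system whose Jacobian matrix is close to the identity. Using the normalization to remove degeneracies is an idea of Artin and Mazur \cite{AM}; see also \cite{DL}. Here we need it simultaneously on the whole disc and at every prime.

\begin{prop}\label{prop:present}
Let $\pi\in\cA$. There are $\ba=(a_1,\dots,a_\ell)\in\cA^\ell$ with $a_1=\pi$, and $\bE\in\ZZ[z,y_1,\dots,y_\ell]^\ell$ with $\bE(z,\ba)=0$, such that all entries of the matrix $\mathrm{Id}-\frac{\partial\bE}{\partial\by}(z,\ba)$ have norm less than $1/(4\ell)$.
\end{prop}
\begin{proof}
The ring $\cH$ is integrally closed, because $\ZZ[[z]]$ and the ring of holomorphic functions on $\DD_\lambda$ both are. So the normalization $R$ of $\ZZ[z,\pi]$ is contained in $\cA$. Finitely generated $\ZZ$-algebras are excellent. Hence $R$ is finitely generated, and the completions of its local rings are normal domains \cite[7.8.3]{EGA}. Write
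\[
R=\ZZ[z,\ba]=\ZZ[z,\by]/(G_1,\dots,G_k),\qquad a_1=\pi,
\]
and let $J$ be the $k\times\ell$ matrix $\frac{\partial \mathbf G}{\partial\by}(z,\ba)$, whose entries are in $\cH$.

Let $\zeta\in\DD_\lambda$. The ring $R\otimes\QQ$ is normal of dimension one, so the $G_i$ define a smooth complex curve. Its tangent line at $(\zeta,\ba(\zeta))$ is spanned by $(1,\ba'(\zeta))$. It contains no nonzero vector with first coordinate $0$, so $J(\zeta)$ has rank $\ell$.

Let $p$ be a prime, and let $\mathfrak m$ be the kernel of the map $R\to\mathbb F_p$ that sends $g$ to $g(0)\bmod p$. The inclusion $R\subset\ZZ[[z]]$ induces a surjection $\widehat{R_{\mathfrak m}}\to\ZZ_p[[z]]$. Its source is a domain of dimension at most two and its target has dimension two, so it is an isomorphism. Hence $p$ and $z$ generate $\mathfrak m/\mathfrak m^2$. This means that the equations $G_i(0,\by)=0$ over $\mathbb F_p$ have zero tangent space at $\ba(0)$, so $J(0)$ has rank $\ell$ modulo $p$.

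By Lemma~\ref{lem:round}(iii), the $\ell\times\ell$ minors of $J$ generate the unit ideal of $\cH$. So there is a matrix $M$ over $\cH$ with $MJ=\mathrm{Id}$. We take $\bE=M^{[N]}\mathbf G$ with $N$ large.
\end{proof}

\subsection{Construction for a dominant pole}

\begin{defn}
A \emph{renewal radius} is the positive solution $\lambda$ of an equation $z+Kz^n=1$, with integers $K\ge1$ and $n\geq 2$. We associate with it the series $v=1/(1-z-Kz^n)$.
\end{defn}

Renewal radii are dense in $(0,1)$: to approach $x$, take $K=\lceil(1-x)x^{-n}\rceil$ and let $n\to\infty$. The only singularity of $v$ in $\DD_\lambda$ is a simple pole at $\lambda$. Its coefficients $v_j$ are positive and nondecreasing, and $v_j\lambda^j$ has a positive limit. In what follows, $\cH$ and $\cA$ always refer to the renewal radius $\lambda$ under consideration.

\begin{prop}\label{prop:renewal}
Let $f\in\NN[[z]]$ be algebraic. If its unique dominant singularity is a simple pole at a renewal radius $\lambda$, then $f\in\cN$.
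\end{prop}
\begin{proof}
Write $f=\pi v$, so that $\pi\in\cA$ and $\pi(\lambda)>0$. Fix $n_0\ge1$ and $c>0$ such that $c\le v_j\lambda^j\le2c$ for all $j\ge n_0$, and put $w=\sigma^{n_0}v$. By Theorem~\ref{thm:soittola}, both $w$ and $w-v$ are in $\cN$.

\emph{A small signed system.} Take $\ba$ and $\bE$ from Proposition~\ref{prop:present}. For $N\ge1$, the vector $\bh=\ba-\ba^{[N]}$ solves
\[
\by=\bP(z,\by),\qquad\text{where}\quad \bP(z,\by)=\by-\bE(z,\ba^{[N]}+\by).
\]
View $P_i$ as a polynomial in $\by$, of degree bounded independently of $N$. Its constant term is divisible by $z^{N+1}$, and its norm tends to $0$ as $N\to\infty$. For large $N$, its linear coefficients have norm less than $1/(4\ell)$, so they vanish at $z=0$ and the system is proper. Its other coefficients have bounded norms. Let $|P_i|\in\NN[z,\by]$ be obtained by taking absolute values of all coefficients.

Choose first a small $\varepsilon>0$, then a large $N$, and then $L\in\NN$ with $\kappa:=L\lambda^N\in[\varepsilon,2\varepsilon]$. By the above, we can arrange that
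\begin{equation}\label{eq:small}
|P_i|(\lambda,\kappa,\dots,\kappa)<\kappa/2\quad\text{for all }i,\qquad\text{and}\qquad \kappa\lambda^{-n_0}<\pi^{[N]}(\lambda).
\end{equation}

\emph{Separating signs.} Let $\bm$ be the solution of the tree grammar $\by=|\bP|(z,\by)$. Substitute $\by=\by^+-\by^-$ in each monomial of $\bP$, expand, and collect the terms according to their sign. This gives $\bP^\pm$ with nonnegative coefficients such that
\[
\bP^+-\bP^-=\bP(z,\by^+-\by^-),\qquad \bP^++\bP^-=|\bP|(z,\by^++\by^-).
\]
By uniqueness, the solution of the tree grammar $\by^\pm=\bP^\pm$ has difference $\bh$ and sum $\bm$. Hence $m_1+h_1\in\cN$.

\emph{Dominating the majorant.} Put $\gamma=Lz^N$ and $Q_i=|P_i|(z,\gamma,\dots,\gamma)\in z^{N+1}\NN[z]$. By the choice of $n_0$ and \eqref{eq:small}, for every $j\ge0$,
\[
[z^{N+j}]\,(\gamma-Q_i)w\ \ge\ c\,\lambda^{-n_0-N-j}\bigl(\kappa-2Q_i(\lambda)\bigr)\ >\ 0 .
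\]
So $(\gamma-Q_i)w\in\cN$ by Theorem~\ref{thm:soittola}. Replacing the arguments $\gamma$ by the $m_j$ one at a time gives
\[
Q_i-m_i=|P_i|(z,\gamma,\dots,\gamma)-|P_i|(z,\bm)=\sum_jS_{ij}\,(\gamma-m_j),
\]
where the $S_{ij}$ lie in $\NN[z,\bm]\subset\cN$ and vanish at $z=0$. Thus the series $d_i=(\gamma-m_i)w$ satisfy the proper system
\[
d_i=(\gamma-Q_i)w+\sum_jS_{ij}d_j ,
\]
whose coefficients are in $\cN$. Hence $d_1\in\cN$.

Finally, since $\pi=\pi^{[N]}+h_1$, we have
\[
f=\bigl(\pi^{[N]}v-\gamma w\bigr)+d_1+m_1(w-v)+(m_1+h_1)v .
\]
The last three terms are in $\cN$. The first is rational, and by \eqref{eq:small} it is asymptotic to a positive multiple of $v$ at $\lambda$. Its coefficients are eventually positive, so it lies in $\cN+\ZZ[z]$ by Theorem~\ref{thm:soittola}. We conclude with Lemma~\ref{lem:closure}(iii).
\end{proof}

Together with interpolation, this provides two auxiliary series adapted to any algebraic radius. The first will create a pole, and the second a branch point.

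\begin{lemma}\label{lem:aux}
Let $\rho\in(0,1)$ be algebraic, let $\lambda>\rho$ be a renewal radius, and let $r>\rho$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is $q\in\cN$ with $q(0)=0$ and $q(\rho)=1$.
\item There are $\phi\in\cN$ with $\phi=O(z^2)$, and $\tau\in(\rho,\lambda)$, such that
\[
\tau-\phi(\tau)=\rho,\qquad \phi'(\tau)=1,\qquad \tau+\phi(\tau)<r .
\]
\end{enumerate}
Moreover, the only singularity of $q$ or $\phi$ in $\DD_\lambda$ is a simple pole at $\lambda$.
\end{lemma}
\begin{proof}
In both cases we impose conditions at an algebraic point $\tau$, with $\tau=\rho$ in (i). It suffices to satisfy them with a series $z^Nv+g^*$, where $g^*\in\cH\cap z^N\NN[[z]]$ need not be algebraic. Indeed, Proposition~\ref{prop:interp} then gives $g\in\cA$ satisfying the same conditions, with
\[
\|g-g^*\|<\lambda^N\inf_jv_j\lambda^j .
\]
This forces $g_n=0$ for $n<N$, and $|g_n-g^*_n|<v_{n-N}$ for $n\ge N$. So $z^Nv+g$ has nonnegative coefficients, and it is in $\cN$ by Proposition~\ref{prop:renewal}.

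(i) Choose $N\ge1$ with $\rho^Nv(\rho)<1$. The greedy algorithm writes $1-\rho^Nv(\rho)$ as $\sum_{n\ge N}g^*_n\rho^n$ with bounded digits $g^*_n\in\NN$.

(ii) Let $n$ be a large integer, and put $\tau=\rho+1/n$ and $N=\lfloor n\rho/2\rfloor$. We need the value $1/n$ and the derivative $1$ at $\tau$. Then $\tau+\phi(\tau)=\rho+2/n<r$. We first look for a real solution $z^Nv+g^\circ$, where
\[
g^\circ=\frac{2}{\rho}\,\frac{z^N}{1-z}+X\,(z/\tau)^N+Y\,(z/\tau)^n .
\]
The conditions read $X+Y=1/n+\varepsilon_1$ and $NX+nY=\tau+\varepsilon_2$, where $\varepsilon_1,\varepsilon_2$ are exponentially small in $n$. Thus
\[
(n-N)X=1-\rho+o(1),\qquad (n-N)Y=\rho/2+o(1),
\]
and $X,Y$ are positive. By Lemma~\ref{lem:round}(i), there is $\xi$ with coefficients in $[0,1)$ such that $g^*=g^\circ+z^N(1-z/\tau)^2\xi$ has integer coefficients. The added term has a double zero at $\tau$, and its coefficients are bounded and at least $-2/\rho$. So $g^*$ is as required.
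\end{proof}

\begin{cor}\label{cor:radii}
Every algebraic number in $(0,1)$ is the radius of convergence of an $\NN$-algebraic series. If positive rational coefficients are allowed in the grammar, every positive algebraic number occurs.
\end{cor}
\begin{proof}
Take $1/(1-q)$ with $q$ as in Lemma~\ref{lem:aux}(i). For the second claim, rescale $z$.
\end{proof}

\begin{prop}\label{prop:pole}
Let $f\in\NN[[z]]$ be algebraic. If its unique dominant singularity is a pole $\rho<1$, then $f\in\cN$.
\end{prop}
\begin{proof}
We use induction on the order $k$ of the pole. Choose $\rho<\lambda<r<1$ such that $\lambda$ is a renewal radius and $f$ has no other singularity in $\DD_r$. Take $q$ from Lemma~\ref{lem:aux}(i). It suffices to show that $p=(1-q)\,\sigma^nf$ is in $\cN$ for some $n$, since then $\sigma^nf=p/(1-q)\in\cN$.

Put $\bar f_j=f_j\rho^j$, $\bar q_j=q_j\rho^j$, $\theta=\rho/\lambda$ and $\omega=\rho/r<\theta$. Then $\sum\bar q_j=1$, and $\bar q_j$ is asymptotic to a positive multiple of $\theta^j$. Also $\bar f_j=U(j)+O(\omega^j)$, where $U$ is a polynomial of degree $k-1$ with positive leading coefficient. We have
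\[
p_j\,\rho^{n+j}=\bar f_{n+j}\sum_{i>j}\bar q_i+\sum_{i\le j}\bar q_i\,\bigl(\bar f_{n+j}-\bar f_{n+j-i}\bigr).
\]

If $k\ge2$, then $\bar f_j$ is eventually increasing, so $p\in\NN[[z]]$ for large $n$. Since $q'(\rho)>0$, the unique dominant singularity of $p$ is a pole of order $k-1$ at $\rho$, and the induction hypothesis applies.

If $k=1$, the first term is at least $c\,\theta^j$ for some $c>0$, uniformly for large $n$. The second is $O(\sum_{i\le j}\theta^i\omega^{n+j-i})=O(\omega^n\theta^j)$. So for a fixed large $n$ we have $p_j\ge c'\lambda^{-j}$ for all $j$, with $c'>0$. Now $p$ is holomorphic on $\DD_\lambda$ except for at most a simple pole at $\lambda$, and this lower bound shows that the pole is present. Hence Proposition~\ref{prop:renewal} applies.
\end{proof}

\subsection{Unfolding a branch point}

Fix an algebraic $\rho$ and a number $r$ with $0<\rho<r<1$. Take $\phi$ and $\tau$ from Lemma~\ref{lem:aux}(ii), and define
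\[
\chi(T)=T-\phi(T).
\]
The compositional inverse of $\chi$ solves $T=z+\phi(T)$, so it is in $\cN$.

\begin{lemma}\label{lem:chi}
The map $\chi$ is injective on $\DD_\tau$, and it sends $\DD_\tau\setminus\{\tau\}$ into the slit disc $\{|z|<r\}\setminus[\rho,r)$. Near $\tau$ we have $\rho-\chi(T)=(\tau-T)^2\psi(T)$, with $\psi$ holomorphic and $\psi(\tau)>0$.
\end{lemma}
\begin{proof}
For $|T|<\tau$ we have $|\phi'(T)|\le\phi'(|T|)<1$. Integrating along a segment gives $|\phi(T_1)-\phi(T_2)|<|T_1-T_2|$ for distinct points of $\DD_\tau$, so $\chi$ is injective. Also $|\chi|\le\tau+\phi(\tau)<r$. If $\chi(T)$ is real, then $\chi(\bar T)=\chi(T)$, so $T$ is real. On $[-\tau,\tau]$ the function $\chi$ increases to $\chi(\tau)=\rho$. The last claim follows from $\phi'(\tau)=1$ and $\phi''(\tau)>0$.
\end{proof}

Substituting $z=\chi(T)$ may create negative coefficients. We repair them by adding a polynomial in $z$, which is harmless by Lemma~\ref{lem:closure}(iii).

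\begin{lemma}\label{lem:approx}
For every $\pi\in T\,\ZZ[T]$ and $\varepsilon>0$, there is $P\in z\,\ZZ[z]$ such that
\[
\bigl|[T^n]\,(P\circ\chi-\pi)\bigr|\le\frac{\varepsilon}{n\,\tau^n}\qquad\text{for all }n\ge1 .
\]
\end{lemma}
\begin{proof}
For $G$ holomorphic on $\DD_\tau$, let $\nu(G)$ be the average of $|G'|$ on the circle $|T|=\tau$. Cauchy's formula gives $n|G_n|\tau^{n-1}\le\nu(G)$. So it suffices to make $\nu(P\circ\chi-\pi)$ small.

We first allow real coefficients. For $0<\theta<1$, let $H=\pi'/(1-\theta\phi')$. On $\DD_\tau$ we have $|\phi'|\le1$, and hence $|\chi'|\le2\,|1-\theta\phi'|$. As $\theta\to1$, the function $H\chi'$ therefore tends to $\pi'$ boundedly and almost everywhere on the circle, hence in mean. By Lemma~\ref{lem:chi}, the set $\chi(\DD_\tau)$ is a closed Jordan domain, and $H\circ\chi^{-1}$ is continuous on it and holomorphic inside. By Mergelyan's theorem \cite[Theorem~20.5]{Rud}, it is a uniform limit of polynomials, which by symmetry can be taken real. Integrating them gives $P_k\in z\,\RR[z]$ with $\nu(P_k\circ\chi-\pi)\to0$.

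Each coefficient of $P_k\circ\chi$ tends to the corresponding coefficient of $\pi$. Since $\chi=T+O(T^2)$ has integer coefficients, each coefficient of $P_k$ tends to an integer. Round all coefficients of $P_k$ to nearest integers. The change $\eta_{k,j}$ in the coefficient of $z^j$ satisfies $|\eta_{k,j}|\le1/2$, and tends to $0$ for fixed $j$. As $\nu(\chi^j)\le2jr^{j-1}$, the total error is at most $\sum_j2jr^{j-1}|\eta_{k,j}|$. This tends to $0$ by dominated convergence.
\end{proof}

\begin{theorem}\label{thm:main}
Let $f\in\NN[[z]]$ be an algebraic series that has a unique dominant singularity and diverges there. Then $f$ is $\NN$-algebraic if and only if its ramification index is a power of two.
\end{theorem}
\begin{proof}
The condition is necessary by Theorem~\ref{thm:BD}. For the converse, let $\rho$ be the radius of $f$ and $e$ its ramification index.

If $\rho=1$, then for large $k$ the series $(1-z)^kf$ is continuous on the closed unit disc. Its coefficients are integers that tend to $0$, so it is a polynomial, and Theorem~\ref{thm:soittola} applies.

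Assume $\rho<1$, and use induction on $e$. The case $e=1$ is Proposition~\ref{prop:pole}. For $e\ge2$, choose $r\in(\rho,1)$ such that $f$ continues holomorphically to $\{|z|<r\}\setminus[\rho,r)$, and take $\chi$ and $\tau$ as above. The series $F=f\circ\chi\in\ZZ[[T]]$ is algebraic. By Lemma~\ref{lem:chi}, its only singularity in $\DD_\tau$ is $\tau$. Near $\tau$ it is a Laurent series in $(\tau-T)^{2/e}$, and it behaves like $c(\tau-T)^{-\gamma}$ with $c,\gamma>0$.

By the transfer theorem, $F_n\sim c'n^{\gamma-1}\tau^{-n}$ with $c'>0$. So there are $\pi\in T\,\NN[T]$ and $\varepsilon>0$ such that
\[
[T^n]\,(F+\pi)\ge\frac{\varepsilon}{n\,\tau^n}\qquad\text{for all }n\ge1 .
\]
Take $P$ from Lemma~\ref{lem:approx}. Then
\[
G=(f+P)\circ\chi=(F+\pi)+(P\circ\chi-\pi)
\]
has nonnegative integer coefficients. It is algebraic, its unique dominant singularity is $\tau<1$, it diverges there, and its ramification index divides $e/2$. By induction, $G\in\cN$. Composing with $\chi^{-1}\in\cN$ gives $f+P\in\cN$, and Lemma~\ref{lem:closure}(iii) gives $f\in\cN$.
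\end{proof}

The series $z^jf^{(j)}$ counts objects with $j$ distinct marked atoms. Differentiation preserves the singularities and the ramification index, and some derivative always diverges. We obtain the following.

\begin{cor}\label{cor:marks}
Let $f\in\NN[[z]]$ be algebraic with a unique dominant singularity $\rho$. Some derivative of $f$ is $\NN$-algebraic if and only if the ramification index of $f$ is a power of two, and then every divergent derivative is $\NN$-algebraic. In particular, if the ramification index is $2$ and $f_n\sim c\,\rho^{-n}n^{-5/2}$, then $f''$ is $\NN$-algebraic.
\end{cor}

\begin{rem}
Periodic series can be treated section by section, as in Soittola's theorem. If, for some $d$, each series $\sum_nf_{dn+i}z^n$ with $0\le i<d$ is a polynomial or is in $\cN$ by Theorem~\ref{thm:main}, then $f\in\cN$ by Lemma~\ref{lem:closure}.
\end{rem}

\section{Series that converge at their radius}\label{sec:conv}

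For the usual singularity of maps, the first derivative has a square-root singularity and converges at its radius. This is compatible with Theorem~\ref{thm:BD}, but a further condition appears.

\subsection{An obstruction along the real curve}

\begin{theorem}\label{thm:arc}
Let $f\in\cN$ have finite radius $\rho$. Let $s\mapsto(z(s),w(s))\in\RR^2$ be continuous on $[0,s_0]$ and real-analytic on $(0,s_0]$. Assume that $z(0)=0$, that $z(s)>0$ for $s>0$, and that $w(s)=f(z(s))$ for small $s$. Then for all $s$,
\[
z(s)\le\rho\qquad\text{and}\qquad w(s)\ge f(z(s))\geq 0,
\]
where $f(z(s))$ denotes the sum of the series.
\end{theorem}
\begin{proof}
We may assume that $f$ is the first component of the solution $\bY$ of a tree grammar $\by=\bP(z,\by)$. After deleting unknowns, we may assume that no $Y_i$ is zero and that $y_1$ depends on every unknown, directly or through other equations.

Let $z>0$ and let $\by$ be a real solution with nonnegative coordinates. Iterating $\bP(z,\cdot)$ from $0$ gives a sequence that increases to $\bY(z)$ and stays below $\by$. Hence
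\begin{equation}\label{eq:min}
z\le\rho\qquad\text{and}\qquad y_i\ge Y_i(z)>0\quad\text{for all }i.
\end{equation}
Following the chains of dependence from $y_1$, we get two further facts.
\begin{enumerate}[label=(\alph*)]
\item If $y_1=Y_1(z)$, then $\by=\bY(z)$.
\item If, along a sequence of such solutions, $z$ has a positive limit and some $y_i$ tends to infinity, then $y_1$ tends to infinity.
\end{enumerate}

Let $\cX$ and $\cY$ be the smooth projective real curves with function fields $\RR(z,f)$ and $\RR(z,\bY)$. There is a natural map $\cY\to\cX$. Both fields lie in $\RR((z))$, which gives each curve a base point where $z$ is a local parameter. Their real loci are disjoint unions of circles. Let $\Gamma_\cY$ be the open arc that leaves the base point of $\cY$ in the direction $z>0$, and stops at the first zero of $z$ or pole of one of the coordinates $z,y_i$. Define $\Gamma_\cX$ in the same way from the coordinates $z$ and $y_1$.

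Along $\Gamma_\cY$, the vector $\by$ solves the system and is initially positive. By \eqref{eq:min}, there is no first point at which a coordinate vanishes. So \eqref{eq:min} holds on all of $\Gamma_\cY$.

The arc $\Gamma_\cY$ is mapped into $\Gamma_\cX$. At its far end, either $z\to0$, or $y_1\to\infty$ by (b). So its image tends to one of the two ends of $\Gamma_\cX$. Suppose that this is the starting end. Then on a final portion of $\Gamma_\cY$ we have $z\to0$ and $y_1=Y_1(z)$, hence $\by=\bY(z)$ by (a). The initial and final portions of $\Gamma_\cY$ would then contain infinitely many pairs of distinct points with equal coordinates $(z,\by)$. This is impossible, because these coordinates generate the function field of $\cY$.

Thus $\Gamma_\cY$ is mapped onto $\Gamma_\cX$, and the inequalities $z\le\rho$ and $y_1\ge f(z)$ hold on $\Gamma_\cX$. Finally, by analytic continuation the given path lies on the plane curve defined by $f$, so it lifts to a continuous real path on the normalization $\cX$. The lift starts along $\Gamma_\cX$ and meets no zero of $z$ and no pole, so it stays in $\Gamma_\cX$.
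\end{proof}

\subsection{Two examples}

We return to greedy Tamari intervals. We saw in Section~\ref{sec:greedy} that one mark suffices for the family of all intervals. This fails for the second case of their decomposition.

\begin{prop}\label{prop:type2}
Let $D$ count greedy Tamari intervals of type 2. Then $D''$ is $\NN$-algebraic, but $D'$ is not, although it has a unique dominant singularity of square-root type.
\end{prop}
\begin{proof}
From \eqref{eq:C}, \eqref{eq:D} and $tC'=B(1+2B)$ we get
\[
D'=C(C-1)+(2C-1)\,B(1+2B),
\]
which is a polynomial in $B$. The series $B$ has a unique dominant singularity at $t=1/8$, of square-root type, where $B=1/2$. The derivative of $D'$ with respect to $B$ at $B=1/2$ is $9/2$. So $D'$ has a square-root singularity, $D''$ diverges, and Theorem~\ref{thm:main} applies to $D''$.

Now let $B=s$ run through $[0,2]$, with $t=s/(1+2s)^2$. At $s=2$ we have $C=-1$, and the polynomial above equals $-28$. By Theorem~\ref{thm:arc}, $D'\notin\cN$.
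\end{proof}

For a series $F(t,u)$, write $\Delta F=(F-F(t,0))/u$. A positive catalytic equation of order $k$ expresses $F$ as a polynomial with nonnegative integer coefficients in $t,u,F,\Delta F,\dots,\Delta^kF$. For $F=t\,Q(u,F,\Delta F)$, the bijection of \cite{DS} shows that $\partial_tF(t,0)$ is $\NN$-algebraic. No bijection can do the same in order two.

\begin{prop}\label{prop:order2}
Let $G\in\NN[u][[t]]$ be the solution of
\[
G=t\,\bigl(u^2+u^5+(\Delta^2G)^2\bigr).
\]
Then $\partial_tG(t,0)$ is not $\NN$-algebraic.
\end{prop}
\begin{proof}
We have $G=tF(t^2,u)$, where $F(x,u)$ is the unique solution in $\QQ[u][[x]]$ of
\[
F=u^2+u^5+x\,(\Delta^2F)^2 .
\]
To solve this equation, define $s=64x^3+\cdots$ by $s(8-12s+5s^2)=512x^3$, and put
\[
p_1=\frac{s}{8x},\qquad p_0=\frac{s(4-3s)}{128x^2}.
\]
Comparing the coefficients of $u^2,\dots,u^5$ shows that
\[
(u^2-p_1u-p_0)^2\,(1-s-4xu)=u^4-4x\,(u^2+u^5-A_0-A_1u),
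\]
where $A_1$ does not depend on $u$ and
\[
A_0=\frac{(1-s)p_0^2}{4x}=\frac{(1-s)s^2(4-3s)^2}{2^{16}x^5}=x+32x^4+\cdots .
\]
Define $W\in\QQ[u][[x]]$ by $u^2-2xW=(u^2-p_1u-p_0)\sqrt{1-s-4xu}$. Squaring gives
\[
A_0+A_1u+u^2W=u^2+u^5+xW^2 .
\]
Hence $F=A_0+A_1u+u^2W$ is the solution, and $F(x,0)=A_0$. Differentiating,
\[
\frac{dA_0}{dx}=\frac{4(4-3s)(4-s)}{(8-12s+5s^2)^2}.
\]

The polynomial $8-12s+5s^2$ has no real root. So for $s\in(0,2]$, the quantities $x$ and $t=\sqrt x$ are positive analytic functions of $s$, and $A_0$ and $dA_0/dx$ are analytic. At $s=2$ we have $x=1/4$, $A_0=-1/4$ and $dA_0/dx=-1$. Along this path, the continuation of $\partial_tG(t,0)=A_0+2x\,dA_0/dx$ therefore reaches the value $-3/4$. This series is not a polynomial, since otherwise its continuation would be nonnegative for $t>0$. Having integer coefficients, it has finite radius, and Theorem~\ref{thm:arc} shows that it is not in $\cN$.
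\end{proof}

\subsection{A conjecture for square-root singularities}

When $f$ diverges, the arc $\Gamma_\cX$ ends at $\rho$ and Theorem~\ref{thm:arc} imposes nothing, in agreement with Theorem~\ref{thm:main}. When $f$ has a square-root singularity, the arc turns back at $\rho$ and continues on other sheets. We have not been able to construct a grammar in this case, but we expect the behaviour of this arc to be the only obstruction.

\begin{conj}
Let $f\in\NN[[z]]$ be algebraic with a unique dominant singularity $\rho$, at which $f=f(\rho)-c\sqrt{\rho-z}+O(\rho-z)$ with $c>0$ and ramification index $2$. Suppose that the strict inequalities $z<\rho$ and $y_1>f(z)$ hold on the part of $\Gamma_\cX$ that lies beyond this singularity. Then $f$ is $\NN$-algebraic.
\end{conj}

\end{document}
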